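\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\w}{\omega}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\oW}{\overline{W}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\pf}{\noindent\textbf{Proof:}\quad}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Two Miyamoto involutions generating $S_3$\\ in an arbitrary vertex operator algebra\\ of CFT type}
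\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We classify the simple vertex algebras generated by two distinct Ising vectors $e$, $f$ with $\tau_ef=\tau_fe$. The ambient VOA is only required to be of CFT type: its weight one space is arbitrary and no positivity is assumed. Exactly five algebras occur. Two of them are the 3A- and 3C-algebras, and the others have central charges $2$, $17/10$ and $12/5$. The last one carries a one-parameter family of such pairs, which degenerates to the 3C-algebra. In the positive definite case the possible inner products of $e$ and $f$ fill the interval $[1/2^8,85/2^{10}]$. All five algebras embed into the $E_8$ lattice VOA.
\end{abstract}

\section{Introduction}

An Ising vector of a vertex operator algebra (VOA) $V$ is a conformal vector generating $L(\frac12,0)$. Miyamoto \cite{M1} attached to such a vector $e$ an involution $\tau_e$ of $V$, and in \cite{M2} he began the study of pairs $e,f$ whose involutions generate $S_3$ and permute three Ising vectors, that is, $\tau_ef=\tau_fe$. He worked with VOAs of moonshine type, so that $V_1=0$ and the invariant form is positive definite, and found that $\la e,f\ra$ is $13/2^{10}$ or $1/2^8$. For the first value, Sakuma and Yamauchi \cite{SY} proved that the subalgebra generated by $e$ and $f$ is a uniquely determined VOA, now called the 3A-algebra $U_{3A}$. For the second, it is the 3C-algebra $U_{3C}$ of Lam, Yamada and Yamauchi \cite{LYY}, by the work of Zheng \cite{Z} and Dong and Zheng \cite{DZ}. Sakuma \cite{S} determined the Griess algebra of an arbitrary pair, and further uniqueness theorems are given in \cite{Z,JZ,GZ}. For Ising vectors of $\sigma$-type, Jiang, Lam and Yamauchi \cite{JLY1,JLY2} removed the positivity assumption. All these results concern algebras with trivial weight one space.

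In this paper we remove both assumptions from the theorem of \cite{SY}. Let $V=\bigoplus_{n\ge0}V_n$ be any VOA with $V_0=\C\vac$, let $e\ne f$ be Ising vectors with $\tau_ef=\tau_fe$, and put $t=2^{10}\la e,f\ra$. We prove that the subalgebra $W$ generated by $e$ and $f$ has one of the following as its simple quotient (Theorem \ref{main}):
\begin{enumerate}
\item[(1)] $U_{3A}$, with $t=13$;
\item[(2)] $U_{3C}$, with $t=4$;
\item[(3)] $V_L^+$, where $L$ has Gram matrix $\left(\begin{smallmatrix}2&1\\1&4\end{smallmatrix}\right)$, with $t=22$;
\item[(4)] $\mN=V_{\Z\alpha}\otimes L(\frac7{10},0)\oplus V_{\Z\alpha+\alpha/2}\otimes L(\frac7{10},\frac32)$, where $\la\alpha,\alpha\ra=4$, with $t=85$;
\item[(5)] the extension $\mE=\mL(8,0)\oplus\mL(8,8)$ of the affine VOA of type $A_1^{(1)}$ and level $8$, with any $t\in\C\setminus\{4,85\}$.
\end{enumerate}
Every case occurs, and the pair is determined up to isomorphism by the algebra and $t$. The algebra $W$ is itself simple in case (5), and in all cases when the form is positive definite. Thus the inner product is no longer confined to a finite set when $V_1\neq0$. For $\la e,f\ra=13/2^{10}$ there is exactly one algebra besides $U_{3A}$ (Corollary \ref{cor13}). We also determine which pairs occur in positive definite VOAs (Theorem \ref{positive}).

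The classification is governed by the weight one vector $J=e_{(2)}(f+\tau_ef)$. In Section 3 we show that there are at most four possibilities when $J=0$. In Section 4 we construct the pairs in (3)--(5) and show that $W\simeq\mE$ when $\la J,J\ra\ne0$. In Section 5 a deformation argument shows that an isotropic $J$ vanishes in the simple quotient. Passing to this quotient is necessary in general (Remark \ref{nonsimple}). We do not describe the maximal ideal of $W$ in cases (1)--(4), and we do not treat the other dihedral groups.

The ground field is $\C$, except in Section 5.2.

\section{Preliminaries}

\subsection{Ising vectors and Miyamoto involutions}

Throughout, $V$ is a VOA of CFT type, which means $V=\bigoplus_{n\geq0}V_n$ and $V_0=\C\vac$. We write $\partial=L(-1)$, and $x(n)=x_{(n)}$ for $x\in V_1$. The irreducible $A_1^{(1)}$-module of level $m$ whose top level has dimension $j+1$ is denoted by $\mL(m,j)$.

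Let $e$ be an Ising vector and $L^e_n=e_{(n+1)}$. Then $V$ is a direct sum of modules $L(\frac12,\eta)$ with $\eta=0,\frac12,\frac1{16}$ \cite{DMZ}. We call their highest weight vectors \emph{$e$-primary of weight $\eta$}. Such a vector $x$ satisfies
\begin{equation}\label{null}
(L^e_{-1})^2x=c_\eta L^e_{-2}x,\qquad c_0=0,\quad c_{1/2}=\tfrac43,\quad c_{1/16}=\tfrac34 .
\end{equation}
Since $L^e_{-1}V_0=0$, the space $V_1$ is spanned by $e$-primary vectors. By \cite{M1}, the map $\tau_e$ which is $-1$ on the summands with $\eta=\frac1{16}$ and $1$ on the others is an automorphism of $V$. The map $\sigma_e$ which is $(-1)^{2\eta}$ on the summands with $\eta=0,\frac12$ is an automorphism of $V^{\tau_e}$.

\begin{df}
A \emph{triple} consists of distinct Ising vectors $e_0,e_1,e_2$ whose involutions $\tau_0,\tau_1,\tau_2$ satisfy $\tau_ie_j=e_k$ whenever $\{i,j,k\}=\{0,1,2\}$. We put $\rho=\tau_0\tau_1$, so that $\rho^3=1$ and $\rho e_i=e_{i+1}$.
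\end{df}

Since $\tau_{ge}=g\tau_eg^{-1}$ for every automorphism $g$, a pair $e\ne f$ with $\tau_ef=\tau_fe$ is the same thing as a triple $(e,f,\tau_ef)$. The pair and the triple generate the same subalgebra, which we denote by $W$.

\subsection{The invariant form}

\begin{lem}
We have $L(1)e_i=0$, $L(1)W\subset W$ and $L(1)W_1=0$.
\end{lem}

\pf
Let $e$ be an Ising vector and $y=L(1)e\in V_1$. Applying $L(1)$ to $e_{(1)}e=2e$ gives $2y=e_{(1)}y+y_{(1)}e=2L^e_0y$. As $L_0^e$ has no eigenvalue $1$ on $V_1$, we get $y=0$. Hence $W$ is stable under $L(1)$.

Let $\pi:W\to W_0=\C$ be the projection and consider the correlation functions
\begin{equation}\label{corr}
\Phi=\pi\bigl(Y(e_{i_1},z_1)\cdots Y(e_{i_m},z_m)\vac\bigr).
\end{equation}
We have $\pi L^{e_i}_n=0$ for $n\le1$, so $\Phi=O(z_j^{-4})$ as $z_j\to\infty$. Therefore $\Phi\prod_{j<k}(z_j-z_k)^4$ is a polynomial of degree at most $d=4m-8$ in each variable. It is translation invariant and homogeneous of degree $md/2$. So it is a vector of weight zero, killed by a root vector, in the $m$-th tensor power of the $(d+1)$-dimensional $sl_2$-module. Such a vector is invariant. Hence $\sum_j(z_j^2\partial_{z_j}+4z_j)\Phi=0$, which says that $\pi L(1)W=0$.
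\qed
\medskip

By Li's theorem \cite{L1}, in the version of \cite{R} which needs no conformal vector, $W$ has a unique invariant bilinear form with $(\vac,\vac)=1$. Its radical $\rad W$ is the unique maximal graded ideal. We call $\oW=W/\rad W$ the \emph{simple quotient} of $W$. The form is computed from the functions \eqref{corr}. So if two triples have the same correlation functions, there is an isomorphism of their simple quotients which matches the triples.

\subsection{Products in weights one and two}

Let $A$ be $W$ or $\oW$, and let $Q=\{a\in A_2\mid L(1)a=0\}$. For $x,y\in A_1$ and $a,b\in Q$ put
$$
\la x,y\ra\vac=x(1)y,\quad \la a,b\ra\vac=a_{(3)}b,\quad \{a,b\}=a_{(2)}b,\quad ab=a_{(1)}b-\tfrac12\partial\{a,b\}.
$$
The invariant form is $-\la\ ,\ \ra$ on $A_1$ and $\la\ ,\ \ra$ on $Q$. By skew-symmetry, $\{a,b\}\in A_1$ is alternating and $ab\in Q$ is commutative. The operator $x(0)$ preserves $Q$ and is a derivation of all these operations. Invariance and skew-symmetry give
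\begin{equation}\label{basic}
\begin{gathered}
\la ab,c\ra=\la a,bc\ra,\qquad \la x,\{a,b\}\ra=\la x(0)a,b\ra,\\
x(2)a=0,\qquad x(1)a=a_{(1)}x,\qquad x(0)a=\partial(a_{(1)}x)-a_{(0)}x .
\end{gathered}
\end{equation}

\begin{lem}\label{rules}
Let $e\in A$ be an Ising vector, $x\in A_1$ and $a\in Q$.
\begin{enumerate}
\item[\rm(1)] If $\tau_ex=-x$, then $x(1)e=\frac1{16}x$, $\{e,x(0)e\}=-\frac{15}{128}x$ and
$$e_{(0)}x(0)e=\tfrac1{16}\partial e_{(0)}x-\tfrac34e_{(-1)}x .$$
\item[\rm(2)] If $\tau_ea=-a$, then $ea=\frac1{16}a-8\{e,a\}_{(0)}e$.
\item[\rm(3)] Suppose $\tau_ea=a$ and $\{e,a\}=0$. Then the $\sigma_e$-odd part of $a$ is $q(a)=2ea-16\la e,a\ra e$, and it is $e$-primary of weight $\frac12$. Moreover $\{e,ea\}=0$ and $e(ea)=\frac12ea+12\la e,a\ra e$. If also $\{e,aa\}=0$, then $q(aa)=2a\,q(a)-2q(a)q(a)$.
\end{enumerate}
\end{lem}

\pf
(1) The vector $x$ is $e$-primary of weight $\frac1{16}$, so $x(0)e=\frac1{16}\partial x-L^e_{-1}x$. Apply $L^e_1$, using $[L^e_1,\partial]=2L^e_0$, and apply $L^e_{-1}$, using \eqref{null}.

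(2) Put $x=\{e,a\}$. Both $x$ and $a-8L^e_{-1}x$ are $e$-primary of weight $\frac1{16}$. Hence $e_{(1)}a=\frac1{16}a+8L^e_{-1}x$, and we subtract $\frac12\partial x$.

(3) Here $a=4\la e,a\ra e+p+q$, where $p$ and $q$ are $e$-primary of weights $0$ and $\frac12$. The $\sigma_e$-odd part of $aa$ is $2(a-q)q$. All assertions follow.
\qed
\medskip

For a triple we define
$$
t=2^{10}\la e_0,e_1\ra,\qquad J=\{e_0,e_1+e_2\},\qquad \kappa=\la J,J\ra .
$$
The vector $J$ is fixed by $\tau_0$ and lies in the image of $L_1^{e_0}$, so it is $e_0$-primary of weight $\frac12$. Since $\{\ ,\ \}$ is alternating,
\begin{equation}\label{sumJ}
J+\rho J+\rho^2J=0 .
\end{equation}

\subsection{Free fermions}\label{fermions}

Let $e$ be an Ising vector and $P=\{x\in V_1\mid L^e_0x=\frac12x\}$, and suppose $P\neq0$. We use the following result of Yamauchi (\cite[Theorem 2.2]{Y}, see also \cite[Proposition 3.1]{LY}). The VOA $V^{\tau_e}$ is the even part of the tensor product of the free fermion superalgebra $L(\frac12,0)\oplus L(\frac12,\frac12)$, generated by a fermion $\psi$, with a vertex operator superalgebra $T$ which extends the commutant of $e$.

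Thus $P=\psi\otimes T_{1/2}$. Define a form on $\C\psi\oplus T_{1/2}$ by $(\phi,\chi)\vac=\phi_{(0)}\chi$, with $(\psi,\psi)=1$. If $T'\subset T_{1/2}$ is a non-degenerate subspace, then $F=\C\psi\oplus T'$ generates a free fermion superalgebra. Its even part is the subalgebra of $V$ generated by $e$ and $\psi\otimes T'$. It contains the vectors
$$
\phi\wedge\chi=\phi_{(-1)}\chi,\qquad e_\phi=\tfrac12\phi_{(-2)}\phi\qquad(\phi,\chi\in F).
$$
The former span $so(F)$ and act on $F$ by $(\phi\wedge\chi)_{(0)}\phi'=(\chi,\phi')\phi-(\phi,\phi')\chi$. The latter are Ising vectors when $(\phi,\phi)=1$, and $e_\psi=e$.

\begin{lem}\label{lattice}
Let $\alpha\in P$ with $\la\alpha,\alpha\ra=4$. Then $e$ and $\alpha$ generate the lattice VOA $V_{\Z\alpha}$, and
\begin{equation}\label{std}
e=\tfrac1{16}\alpha(-1)\alpha+\tfrac14(e^\alpha+e^{-\alpha}),\qquad \tau_e=\exp(\pi i\alpha(0))
\end{equation}
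for a suitable scaling of $e^{\pm\alpha}$ with $\la e^\alpha,e^{-\alpha}\ra=1$. The operator $\alpha(0)$ is semisimple on $V_n$, and its eigenvalues are integers $m$ with $m^2\le8n$. Its eigenspace in $V_2$ for $m=4$ is $\C e^\alpha$.
\end{lem}

\pf
The first assertion and the formula for $e$ are the boson--fermion correspondence for $\dim F=2$. By \cite{DLM}, $V$ is a direct sum of graded submodules isomorphic to $V_{\Z\alpha+j\alpha/4}$ with $j=0,\pm1,2$. On such a summand $\tau_e$ acts as $(-1)^j$ \cite{DMZ}. If its top level lies in $V_{n_0}$, then its vectors of eigenvalue $m$ have weight at least $n_0+(m^2-j^2)/8$. Finally, $n_0\geq1$ for every summand other than the subalgebra $V_{\Z\alpha}$ itself.
\qed

\section{Triples with $J=0$}

In this section $A$ is $W$ or $\oW$, and we assume that $J=0$ in $A$.

\subsection{The Griess algebra}

Let $\xi=\exp(2\pi i/3)$ and $e=e_0$. Write $e=u+v+w$ with $\rho u=u$, $\rho v=\xi v$ and $\rho w=\xi^{-1}w$. Then $v\ne0$, and $\tau_0$ interchanges $v$ and $w$. We shall split identities into their \emph{invariant part} and their \emph{$\xi$-part} with respect to $\rho$. The equation $J=3\{e,u\}=0$ means that $\{u,v\}=\{u,w\}=0$. Put
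$$
h=\tfrac{256}3\{v,w\},\quad D=h(0),\quad k=\la h,h\ra,\quad H=h(-1)h,\quad s=uu,\quad \nu=\tfrac13(t-4).
$$
The vector $h$ is fixed by $\rho$ and negated by $\tau_0$. For a polynomial $g$ in $D$ we put $\bar g(D)=g(-D)$, so that $\tau_0(gv)=\bar gw$.

Since $\{e,v-w\}=-\frac3{128}h$, Lemma \ref{rules} (2) gives $16e(v-w)=v-w+3De$. Its invariant part is $Du=0$, and its $\xi$-part is $16(uv-ww)=(1+3D)v$. Together with $ee=2e$ this yields
\begin{equation}\label{first}
uv=Kv,\quad K=\tfrac1{16}(11+D),\qquad 8ww=(5-D)v,\qquad s+2vw=2u .
\end{equation}
Lemma \ref{rules} (1) gives $\{e,De\}=-\frac{15}{128}h$. As $D\{u,v\}=D\{v,w\}=0$, we obtain
\begin{equation}\label{brackets}
\{v,Dv\}=\{w,Dw\}=0,\qquad \{Dv,w\}=-\{v,Dw\}=\tfrac{15}{256}h .
\end{equation}
Let $n_j=2^{10}\la D^jv,w\ra$ and $\theta=4\la e,u\ra$. We have $\la u,u\ra+2\la v,w\ra=\frac14$ and $\la u,u\ra-\la v,w\ra=\la e_0,e_1\ra$. From this, \eqref{basic} and \eqref{brackets},
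\begin{equation}\label{moments}
n_0=84-\nu,\qquad n_1=12k,\qquad n_2=60k,\qquad \theta=\tfrac1{128}(44+\nu).
\end{equation}

Next, $H\in Q$ and $HH=4kH$. From $h(1)e=\frac1{16}h$ we get $\{e,H\}=0$, $\la e,H\ra=\frac k{16}$ and $eH=D^2e+\frac18H$. Lemma \ref{rules} (3) for $a=H$ therefore reads
$$
e\cdot D^2e=\tfrac38D^2e+\tfrac3{64}H+\tfrac34ke .
$$
Its invariant part is
\begin{equation}\label{invH}
v\cdot D^2w+w\cdot D^2v=\tfrac3{64}H+\tfrac34ku .
\end{equation}
Its $\xi$-part is the second of the following identities. The other three follow from it and \eqref{first}, because $D$ is a derivation.
\begin{equation}\label{ww}
\begin{aligned}
16\,w\cdot Dw&=(5D-D^2)v,& 16\,w\cdot D^2w&=(12k-5D^2-D^3)v,\\
16\,Dw\cdot Dw&=(10D^2-12k)v,& 16\,w\cdot D^3w&=(18kD-10D^3-D^4)v .
\end{aligned}
\end{equation}

As in \cite{M2,S}, the main constraint comes from $\sigma_e$.

\begin{lem}\label{cubic}
The operator $\Psi=4D^3+2D^2+(36-10\nu)D+\nu(\nu-3)$ annihilates $v$.
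\end{lem}

\pf
We apply Lemma \ref{rules} (3) to $u$. We have $eu=s+Kv+\bar Kw$, so $\{e,eu\}=0$ and \eqref{brackets} give $\{e,s\}=0$. The $\xi$-part of
\begin{equation}\label{eeu}
e(eu)=\tfrac12eu+3\theta e
\end{equation}
is $sv+K^2v+w\cdot\bar Kw=(\frac12K+3\theta)v$, whence
\begin{equation}\label{sv}
256\,sv=(121+6\nu+13D-2D^2)v .
\end{equation}
The vector $q=q(u)$ is
\begin{equation}\label{qu}
q=q_0+Rv+\bar Rw,\qquad q_0=2s-4\theta u,\qquad R=\tfrac1{32}(4D-\nu).
\end{equation}
Here $Dq_0=0$ and $512\,q_0v=(13\nu+(8-\nu)D-8D^2)v$. Also
$$
8\la e,s\ra=16\la u,u\ra-16\la uv,w\ra=2^{-10}(484+43\nu-12k).
$$
The formula for $q(uu)$ says that $es-8\la e,s\ra e=uq-qq$. The $\xi$-part of the right side is $(u-2q_0)\cdot Rv-\bar Rw\cdot\bar Rw$. Multiplying by $2^{13}$ and using \eqref{ww}, we get
\begin{align*}
8(12k-19\nu+52D-8D^2)v={}&(4D-\nu)\bigl(176-13\nu+(8+\nu)D+8D^2\bigr)v\\
&-\bigl(80D^2-96k+(4\nu D+\nu^2)(5-D)\bigr)v .
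\end{align*}
The right side minus the left side is $8\Psi v$.
\qed

\begin{prop}\label{four}
One of the following holds. In particular $t\in\{4,13,22,85\}$.
\begin{enumerate}
\item[\rm(a)] $h=0$, and $\nu=0$ or $3$.
\item[\rm(b)] The minimal polynomial of $D$ on $v$ is $(D-\mu)(D+2\mu)$, and $(\mu,\nu,k)$ is $(\frac32,6,\frac92)$ or $(\frac92,27,\frac{81}4)$.
\end{enumerate}
\end{prop}

\pf
Suppose that $g=g_3D^3+g_2D^2+g_1D+g_0$ annihilates $v$. Then $\bar gw=0$, so $16\,w\cdot\bar gw+(5-D)gv=0$. By \eqref{first} and \eqref{ww}, this means that $v$ is also annihilated by
$$
g^*=g_3(15D^3-18kD)+g_2(12k-2D^3)+3g_0(5-D).
$$
Now $\Psi^*-14\Psi$ has leading term $-28D^2$. So the minimal polynomial $g$ of $D$ on $v$ has degree $1$ or $2$.

Let $g=D-\mu$. Then $g^*v=0$ gives $\mu=0$ or $5$. If $\mu=0$, then $h=0$ by \eqref{brackets}, and $\nu(\nu-3)=0$ by Lemma \ref{cubic}. If $\mu=5$, then $ww=0$, so $12k=250$ by \eqref{ww}. Now $n_1=5n_0$ gives $\nu=34$. But then $\Psi(5)=84\ne0$, a contradiction.

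Let $g=D^2+\mu D+\gamma$. Since $g$ divides $g^*$, we have $\gamma=-2\mu^2$ and $12k=30\mu^2-4\mu^3$. Since $g$ divides $\Psi$, we have
$$
36-10\nu=2\mu-12\mu^2,\qquad \nu(\nu-3)=8\mu^3-4\mu^2 .
$$
These equations exclude $\mu=0$. The relation $n_2+\mu n_1=2\mu^2n_0$ and \eqref{moments} then give $\nu=9-5\mu+2\mu^2$. Substituting this in the first equation, we obtain $(2\mu-3)(2\mu-9)=0$.
\qed

\subsection{The conformal vector}

In case (b) we write $v=v_1+v_2$ with $Dv_1=\mu v_1$ and $Dv_2=-2\mu v_2$, and we put $w_i=\tau_0v_i$. The vectors $u$ and $H$ act on $v_1,v_2$ as $K$ and $D^2$. The determinant of these four eigenvalues is $\mu^2(33+6\mu)/16\neq0$. Hence $u$ and $H$ are linearly independent, and no non-zero vector in their span annihilates $v$. We note for later use that
\begin{equation}\label{seven}
\partial h,\ u,\ H,\ v_1,\ v_2,\ w_1,\ w_2\ \text{ are linearly independent in case (b).}
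\end{equation}

\begin{lem}\label{table}
The algebra $A$ has a conformal vector $\w\in Q$. Put
$$
S=\{\w,e_0,e_1,e_2\}\ \text{ in case {\rm(a)}},\qquad S=\{h,\w,v_1,v_2,w_1,w_2\}\ \text{ in case {\rm(b)}}.
$$
The members of $S$ are obtained from the triple by formulas which depend only on $t$. Every product $a_{(n)}b$ of weight at most $2$ with $a,b\in S$ is a linear combination of $\vac$, $\partial h$, $H$ and $S$, with coefficients which depend only on $t$. In case (b), $u$ is such a combination of $\w$ and $H$.
\end{lem}

\pf
We shall find $\w$ in the span of $u,s,H$ with $e\w=2e$. Since $\{e,\w\}=0$, this gives $L^e_0(\w-e)=0$, so $\w-e$ commutes with $e$. Hence $\w_{(0)}e_i=\partial e_i$ and $\w_{(1)}e_i=2e_i$ for all $i$, and $\w$ is a conformal vector of $A$. Its central charge is determined by $\la\w,u\ra=\frac14$, $\la\w,s\ra=\frac\theta2$ and $\la\w,H\ra=k$.

Let $\nu=0$. Then $q=q(u)$ is $\rho$-invariant by \eqref{qu}, so $uq=\frac12q$ and $s=\frac12q+\frac{11}{16}u$. The equation $q(s)=2uq-2qq$ becomes $\frac3{16}q=-2qq$. The two sides have opposite parity under $\sigma_e$, so $q=0$. We take $\w=\frac{32}{11}u$.

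Let $\nu=3$. The invariant part of \eqref{eeu} is $us=\frac{19}{16}s-\frac{35}{128}u$. By this and \eqref{sv}, we may take $\w=\frac{16}{35}(19u-16s)$. For both values of $\nu$, the vector $s$ is an explicit combination of $u$ and $\w$, and \eqref{first} and \eqref{moments} give all products.

Consider case (b), and put $X_i=v_iw_i$. Since $D(vw)=0$, we have $v_1w_2=v_2w_1=0$. The vector $y=q(H)=2D^2e+\frac14H-ke$ satisfies $yy=Hy-2ky$ by Lemma \ref{rules} (3). Modulo the span of $u$ and $H$, the identities \eqref{first}, \eqref{invH} and the invariant part of this last identity give
\begin{gather*}
s+2X_1+2X_2\equiv0,\qquad X_1+4X_2\equiv0,\\
k^2s+2(2\mu^2-k)^2X_1+2(8\mu^2-k)^2X_2\equiv0 .
\end{gather*}
Eliminating $s$ and $X_1$, we get $96\mu^4X_2\equiv0$. Thus $s\equiv0$.

Let $b=H+16\mu u$. The $\xi$-part of $q(b)$ is $(4\mu^2-k-\frac12\mu\nu)v$, which is zero for both values of $\mu$. So $q(b)$ lies in the span of $u$ and $H$. The $\xi$-part of $e\,q(b)=\frac12q(b)$ is $v\,q(b)=0$, whence $q(b)=0$. We may therefore take $\w=b/(4\la e,b\ra)$, where $\la e,b\ra=\frac k{16}+4\mu\theta\ne0$.

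The equation $q(b)=0$ determines $s$, and then \eqref{first} and \eqref{invH} determine $X_1$ and $X_2$. The remaining products follow by splitting $ww$, $vv$, $\{v,w\}$, \eqref{brackets} and $h(1)e=\frac1{16}h$ into eigenvectors of $D$. The numbers $\la v_i,w_i\ra$ are given by $n_0$ and $n_1$.
\qed

\subsection{Uniqueness}

The idea of determining an algebra generated by Ising vectors from its low weight products is taken from \cite{JLY1}. Here \eqref{null} makes the Ising vectors behave like the sandwich elements of \cite{ZK} in an associated graded algebra.

\begin{prop}\label{unique}
The correlation functions of a triple with $J=0$ depend only on $t$.
\end{prop}

\pf
Let $A$ and $A'$ be generated by two such triples with the same $t$. Let $\mA\subset A\oplus A'$ be the subalgebra generated by the diagonal triple. We have to show that $\mA_0=\C\vac$. By Lemma \ref{table}, $\mA$ is generated by the diagonal copy of $S$, and all the relations above hold in $\mA$.

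Let $\mA^n$ be the span of the vectors $a^1_{(m_1)}\cdots a^r_{(m_r)}\vac$ with $a^j\in S$, $m_j\in\Z$ and $\sum_j\operatorname{wt}a^j\le n$. The associated graded vertex algebra $\gr\mA$ is generated by $S$. In $\gr\mA$ the vectors $h$ and $\w$ are central, and $a_{(n)}b=0$ for $a,b\in S$ and $n\ge1$. We write $[a,b]=a_{(0)}b$ in $\gr\mA$. On $S$ this bracket is alternating, and $[a_{(m)},b_{(n)}]=[a,b]_{(m+n)}$.

It suffices to find a set $\Gamma\supset S$ of iterated brackets whose span is stable under $a_{(n)}$ for $a\in S$ and $n\ge0$. Indeed, the span is then stable under the non-negative modes of $\Gamma$, so $\gr\mA$ is spanned by products of negative modes of $\Gamma$ applied to $\vac$. As the members of $\Gamma$ have positive weight, $\mA_0=\C\vac$ follows.

\smallskip
\emph{Case} (b). By Lemma \ref{rules} (1), $e_{(0)}De\in\mA^3$. Since $u$ is central in $\gr\mA$, we have $[v+w,Dv+Dw]=0$. Splitting this under $\rho$ and $D$, we get
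$$
[v_1,v_2]=[w_1,w_2]=[v_1,w_2]=[v_2,w_1]=0,\qquad [v_1,w_1]=2[v_2,w_2].
$$
Hence $[v_1,w_1]$ commutes with all generators, and we take $\Gamma=S\cup\{[v_1,w_1]\}$.

\smallskip
\emph{Case} (a). Let $B$ be the span of $S$, and write $L_n=L^e_n$. The subspaces of $\mA^4$ of weights $1$ and $2$ are $0$ and $B$. Since $L_1B=0$ and $L_0B\subset B$, the space $B$ is spanned by $e$ and $e$-primary vectors. So \eqref{null} gives $L_{-1}^2B\subset\mA^4$, and therefore
\begin{equation}\label{serre}
e_{(n)}[e,e_j]=0\qquad(n\ge0).
\end{equation}
For $n\geq2$ we have $e_{(n)}[e_1,e_2]=[e_{(n-1)},(e_1)_{(1)}]e_2=0$.

In $\mA$, the vector $y=(e_1)_{(0)}e_2-\frac12\partial(e_1e_2)$ represents $[e_1,e_2]$, and it is negated by $\tau_0$. By what we have just shown, $L_1y$ and $L_2y$ lie in $\mA^4$. So $z=L_1y\in B$ and $L_2y=0$. It follows that $z\in\mA^2$ and $y-8L_{-1}z\in\mA^4$ are $e$-primary of weight $\frac1{16}$. Hence $L_0y\in\mA^4$, and $L_{-1}^2y\in\mA^6$ by \eqref{null}. Since the modes of $e$ commute with each other in $\gr\mA$, we conclude that
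\begin{equation}\label{sandwich}
e_{(n)}[e_1,e_2]=0\quad(n\ge1),\qquad e_{(n)}[e,[e_1,e_2]]=0\quad(n\ge0).
\end{equation}
Now apply $e_{(n)}$, $n\geq0$, to $[e,[e_1,e_2]]=[[e,e_1],e_2]+[e_1,[e,e_2]]$. By \eqref{serre} and \eqref{sandwich} we obtain $(1+\delta_{n,0})[e,e_1]_{(n)}[e,e_2]=0$. Thus
$$
e_{(n)}[e_1,[e,e_2]]=[e,e_1]_{(n)}[e,e_2]=0\qquad(n\geq0).
$$
These identities hold for every permutation of the triple. So we may let $\Gamma$ consist of $S$ and the brackets $[e_i,e_j]$ and $[e_i,[e_j,e_k]]$ with distinct indices.
\qed

\section{Three VOAs with non-zero weight one space}

As in \cite{LYY}, we produce pairs by moving an Ising vector with an inner automorphism. Let $x\in V_1$ be negated by $\tau_e$, and let $\rho\in\exp(\C x(0))$ satisfy $\rho^3=1$ and $\rho e\ne e$. Then $\tau_e$ inverts $\rho$, so $(e,\rho e,\rho^2e)$ is a triple. To compute $t$ we use the following consequence of the affine commutation relations:
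\begin{equation}\label{squares}
\la\alpha(-1)\alpha,\beta(-1)\beta\ra=2\la\alpha,\beta\ra^2+\la\alpha,\beta(0)^2\alpha\ra\qquad(\alpha,\beta\in V_1).
\end{equation}

\subsection{The VOA $V_L^+$}

Let $L=\Z r+\Z\alpha$ with $\la r,r\ra=2$, $\la r,\alpha\ra=1$ and $\la\alpha,\alpha\ra=4$. It has two vectors of norm $2$ and four of norm $4$. So the simple VOA $V_L^+$ has $\dim(V_L^+)_1=1$ and $\dim(V_L^+)_2=7$. Let $e\in V_L^+$ be given by \eqref{std}, and choose $x\in(V_L^+)_1$ with $\la x,x\ra=2$. This vector is a combination of $e^{\pm r}$, so $\tau_ex=-x$. Put $\rho=\exp(2\pi i\,x(0)/3)$.

\begin{prop}\label{ex22}
The triple $(e,\rho e,\rho^2e)$ has $J=0$ and $t=22$, and it generates $V_L^+$.
\end{prop}

\pf
The vector $J$ is fixed by $\tau_e$, so it is zero. Write $\alpha=\frac12r+\delta$, where $\la\delta,\delta\ra=\frac72$. The automorphism $\rho$ of $V_L$ fixes $\delta$, and it acts on the $sl_2$ generated by $e^{\pm r}$ as a rotation of order $3$ about an axis orthogonal to $r$. For $\beta=\rho\alpha$, the right side of \eqref{squares} is therefore $2(\frac{13}4)^2+\frac38=\frac{43}2$. The vectors $e^{\pm\alpha}$ lie in two-dimensional $sl_2$-modules, so $\la e^{\mp\alpha},\rho e^{\pm\alpha}\ra=\cos\frac{2\pi}3$. The other terms of $\la e,\rho e\ra$ vanish by the $\delta(0)$-grading. Hence $t=86-64=22$.

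By \eqref{seven}, $W$ contains the subspaces of $V_L^+$ of weights $1$ and $2$. Let $a,b$ be an orthonormal basis of $\C\otimes L$. Applying the modes of $a(-1)a$ and $b(-1)b$ to $a(-1)b$, we obtain all $a(-m)b(-n)\vac$. The vector $(a(-m)b)_{(1)}a(-n)b$ equals $a(-m)a(-n)\vac$ plus a term in $b$ alone, and the zero mode of $a(-1)a$ separates the two terms. So $W$ contains all quadratic vectors of the Heisenberg VOA $M(1)$, and these generate $M(1)^+$.

As an $M(1)^+$-module, $V_L^+$ is a sum of inequivalent irreducible modules indexed by the pairs $\pm\gamma$ in $L$ \cite{DN}. The $\gamma$ whose summand lies in $W$ form a subgroup, and it contains $r$ and $\alpha$. Hence $W=V_L^+$.
\qed

\subsection{The VOA $\mN$}

Let $\mN$ be the even part of the tensor product of two orthonormal free fermions $\psi_1,\psi_2$ with the Neveu--Schwarz superalgebra $L(\frac7{10},0)\oplus L(\frac7{10},\frac32)$. It is the simple VOA
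$$
\mN=V_{\Z\alpha}\otimes L(\tfrac7{10},0)\oplus V_{\Z\alpha+\alpha/2}\otimes L(\tfrac7{10},\tfrac32),\qquad\la\alpha,\alpha\ra=4 .
$$
We have $\mN_1=\C\,\psi_1\wedge\psi_2$ and $\dim\mN_2=7$, and these two spaces generate $\mN$. Let $\w'$ be the conformal vector of $L(\frac7{10},0)$. Let $G$ be a highest weight vector of $L(\frac7{10},\frac32)$ such that $\psi_1\otimes G$ has norm $7$. By \cite[Proposition 4.1]{LY},
$$
e=\tfrac18(e_{\psi_1}+5\w'+\psi_1\otimes G)
$$
is an Ising vector. The operator $L_0^e$ is $\frac1{16}$ on $\mN_1$. Let $\rho$ be induced by the rotation of the plane of $\psi_1,\psi_2$ through $2\pi/3$.

\begin{prop}\label{ex85}
The triple $(e,\rho e,\rho^2e)$ has $J=0$ and $t=85$, and it generates $\mN$.
\end{prop}

\pf
Since $\tau_e=-1$ on $\mN_1$, we have $J=0$. Moreover
$$
\la e,\rho e\ra=\tfrac1{64}\bigl(\tfrac1{16}+25\cdot\tfrac7{20}-\tfrac72\bigr)=\tfrac{85}{1024}.
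$$
By \eqref{seven}, $W$ contains $\mN_1$ and $\mN_2$.
\qed

\subsection{The VOA $\mE$}

The module $\mL(8,8)$ is a simple current for $\mL(8,0)$, and $\mE=\mL(8,0)\oplus\mL(8,8)$ is a simple VOA of central charge $12/5$ \cite{L2}. This structure is unique \cite[Proposition 5.3]{DM}. The group $PSL_2(\C)=SO_3(\C)$ acts on $\mE$, and so does the involution $\sigma$ which negates $\mL(8,8)$.

\begin{lem}\label{level8}
Suppose that $V$ contains $V_{\Z\alpha}$ as a graded subalgebra, where $\la\alpha,\alpha\ra=4$, and that $2\alpha$ is the coroot of a subalgebra $\mathfrak s\simeq sl_2$ of $V_1$. Then $\mathfrak s$ and $V_{\Z\alpha}$ generate a copy of $\mE$. The vectors $e^{\pm\alpha}$ are the extreme weight vectors in the top level of $\mL(8,8)$.
\end{lem}

\pf
The level of $\mathfrak s$ is $\frac12\la2\alpha,2\alpha\ra=8$. Let $y^\pm$ be its root vectors. The bound $m^2\le8n$ of Lemma \ref{lattice} gives $y^+(-1)^9\vac=0$, so $\mathfrak s$ generates $\mL(8,0)$ \cite{FZ}. The same bound shows that $e^\alpha$ is killed by $y^+(n)$ for $n\ge-1$ and by $y^-(n)$ for $n\ge1$. Thus $e^\alpha$ is a highest weight vector of a copy of $\mL(8,8)$. The Sugawara operators of degrees $0$ and $-1$ send it to $2e^\alpha$ and $\alpha(-1)e^\alpha=\partial e^\alpha$. The analogous statements hold for $e^{-\alpha}$. So the Sugawara vector is a conformal vector of the subalgebra in question.

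The top weight $j(j+2)/40$ of $\mL(8,j)$ is an integer only for $j=0$ and $j=8$. The first module occurs once because $V_0=\C\vac$, and the second occurs once by the last assertion of Lemma \ref{lattice}. The subalgebra is simple because $\la e^\alpha,e^{-\alpha}\ra\ne0$.
\qed
\medskip

For example, take orthogonal roots $r_1,\dots,r_8$ of $E_8$. Then $\alpha=\frac12\sum r_i$ lies in $E_8$, and we may let $\mathfrak s$ be the diagonal $sl_2$. This gives
\begin{equation}\label{inE8}
V_{\Z\alpha}\subset\mE\subset V_{E_8}.
\end{equation}
Fix a non-isotropic axis in $\mE_1$ orthogonal to $\alpha$, and let $\rho$ and $\iota$ be the rotations about it through $2\pi/3$ and $\pi$. Scale $e^{\pm\alpha}$ so that $\iota e^\alpha=e^{-\alpha}$ and $\la e^\alpha,e^{-\alpha}\ra=1$. For $\zeta\in\C^\times$ the vector
$$
e(\zeta)=\tfrac1{16}\alpha(-1)\alpha+\tfrac14(\zeta e^\alpha+\zeta^{-1}e^{-\alpha})
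$$
is an Ising vector. Its involution is $\exp(\pi i\alpha(0))$, which inverts $\rho$. So $\mathcal T(\zeta)=(e(\zeta),\rho e(\zeta),\rho^2e(\zeta))$ is a triple.

\begin{prop}\label{family}
The triple $\mathcal T(\zeta)$ has
$$
t=4+\frac{81}4(\zeta+\zeta^{-1})^2,\qquad J=\frac{81}{2^{11}}(\zeta^2-\zeta^{-2})\alpha,\qquad \kappa=\frac{(t-4)(t-85)}{2^{16}} .
$$
Two triples $\mathcal T(\zeta)$ with the same $t$ are conjugate under $\operatorname{Aut}(\mE)$.
\end{prop}

\pf
For $\beta=\rho\alpha$, the right side of \eqref{squares} is $8+3=11$. Identify the top level of $\mL(8,8)$ with the binary forms of degree $8$ in $z_1,z_2$, so that $e^\alpha=z_1^8$, $e^{-\alpha}=z_2^8$ and $\rho z_1=\cos\frac\pi3\,z_1+i\sin\frac\pi3\,z_2$. Then $\la e^{\mp\alpha},\rho e^{\pm\alpha}\ra=\frac1{256}$ and $\la e^{\pm\alpha},\rho e^{\pm\alpha}\ra=\frac{81}{256}$. Hence $t=44+\frac12+\frac{81}4(\zeta^2+\zeta^{-2})$.

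The vector $J$ is fixed by $\exp(\pi i\alpha(0))$, so it is a multiple of $\alpha$. Since $\alpha(0)e(\zeta)=4\zeta e'(\zeta)$, the relations \eqref{basic} give $\la\alpha,J\ra=2^{-8}\zeta\,dt/d\zeta$. This yields $J$ and $\kappa$. Finally, $\iota$ and $\sigma$ commute with $\rho$, and they replace $\zeta$ by $\zeta^{-1}$ and $-\zeta$.
\qed

\begin{thm}\label{generic}
Every triple with $\kappa\ne0$ in a VOA of CFT type generates a copy of $\mE$. The isomorphism can be chosen so that the triple becomes $\mathcal T(\zeta)$ for some $\zeta$.
\end{thm}

\pf
Put $\alpha_i=2\kappa^{-1/2}\rho^iJ$. Lemma \ref{lattice} applies to $e_i$ and $\alpha_i$, so $\tau_i=\exp(\pi i\alpha_i(0))$. By \eqref{sumJ} we have $\alpha_0+\alpha_1+\alpha_2=0$, and hence $\la\alpha_i,\alpha_j\ra=-2$ for $i\ne j$.

The vector $y=\alpha_1-\alpha_2=2\alpha_1+\alpha_0$ is negated by $\tau_0$. By Lemma \ref{lattice} it is a sum $y^++y^-$ with $\alpha_0(0)y^\pm=\pm y^\pm$. In the Lie algebra $V_1$ we therefore have
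$$
[\alpha_0,[\alpha_0,\alpha_1]]=\alpha_1+\tfrac12\alpha_0,
$$
and the same holds with the indices interchanged. So $\alpha_0$, $\alpha_1$ and $[\alpha_0,\alpha_1]$ span a Lie algebra $\mathfrak s$, which is also spanned by $\alpha_0$ and $y^\pm$. Since $\la\alpha_0,[y^+,y^-]\ra=\frac12\la y,y\ra=6$, it is a copy of $sl_2$ with coroot $2\alpha_0$.

By Lemma \ref{level8}, $\mathfrak s$ and $e_0$ generate a copy of $\mE$ inside $W$. This copy is stable under the inner automorphisms $\tau_i$, so it contains the triple and equals $W$. We identify it with $\mE$ so that $\alpha_0=\alpha$. Now $\tau_0\tau_1$ is a rotation of order $3$ about an axis orthogonal to $\alpha$. All such rotations are conjugate under $\exp(\C\alpha(0))$, so we may assume that it is the rotation $\rho$ fixed above. Then $e_0=e(\zeta)$ for some $\zeta$ by \eqref{std}.
\qed

\section{The classification}

\subsection{Uniqueness theorem}

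It remains to deal with a non-zero isotropic $J$. We do so by moving the fermion of $e_0$ while keeping the three involutions fixed.

\begin{prop}\label{isotropic}
If $\kappa=0$, then $J\in\rad W$.
\end{prop}

\pf
Suppose that $J\notin\rad W$. We use Section \ref{fermions} with $e=e_0$. The eigenspaces of $L_0^e$ on $W_1$ are mutually orthogonal, so the radical of the form on $P\cap W$ lies in $\rad W$. Choose a complement $\psi\otimes T'$ to this radical in $P\cap W$. It is non-zero because $J\in P\cap W$. Hence $F=\C\psi\oplus T'$ has dimension at least $2$. Put $\Delta(\phi)=(\phi,\phi)$, and let $\Sigma\subset F$ be the irreducible quadric $\Delta=1$.

The Lie algebra $so(F)\subset W_1$ is fixed by $\tau_0$. So its exponentials preserve $W$ and commute with $\tau_0$, and they permute the vectors $e_\phi$, $\phi\in\Sigma$, transitively. It follows that each $e_\phi$ has the involution $\tau_0$, so that $(e_\phi,\rho e_\phi,\rho^2e_\phi)$ is a triple in $W$. Let $J(\phi)$ and $\kappa(\phi)$ be its invariants. It also follows that the $\frac12$-eigenspace of $L_0^{e_\phi}$ on $W_1$, which contains $J(\phi)$, is $\phi\wedge F$ modulo $\rad W$.

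The function $\lambda(\phi)=\la e_\phi,\rho e_\phi\ra$ is a quartic form on $F$. For $\phi\in\Sigma$ and $\chi\perp\phi$, the relations \eqref{basic} give
$$
\la\phi\wedge\chi,J(\phi)\ra=\la(\phi\wedge\chi)_{(0)}e_\phi,(\rho+\rho^2)e_\phi\ra=-(\nabla\lambda,\chi).
$$
Since $\la\phi\wedge\chi,\phi\wedge\chi'\ra=-(\chi,\chi')$ and $(\phi,\nabla\lambda)=4\lambda$, we obtain
\begin{equation}\label{grad}
J(\phi)\equiv\phi\wedge\nabla\lambda\pmod{\rad W},\qquad \kappa(\phi)=16\lambda^2-(\nabla\lambda,\nabla\lambda).
\end{equation}

We claim that $\kappa(\phi)$ does not vanish identically on $\Sigma$. Otherwise, by homogeneity, $\Delta\cdot(\nabla\lambda,\nabla\lambda)=16\lambda^2$ on $F$. As $\Delta$ is square-free, $\lambda=\Delta\lambda'$ for a quadratic form $\lambda'$. The functions $\lambda$ and $\lambda'$ agree on $\Sigma$, so the gradient of $\lambda'$ along $\Sigma$ is also isotropic. This gives $\Delta\cdot(\nabla\lambda',\nabla\lambda')=4\lambda'^2$, so $\Delta$ divides $\lambda'$ as well. Then $\lambda$ is a multiple of $\Delta^2$, and \eqref{grad} gives $J=J(\psi)\in\rad W$. This proves the claim.

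Choose $\phi_n\in\Sigma$ with $\phi_n\to\psi$ and $\kappa(\phi_n)\ne0$. By Theorem \ref{generic}, the triple of $\phi_n$ is isomorphic to some $\mathcal T(\zeta_n)$. The numbers $\lambda(\phi_n)$ are bounded, so by Proposition \ref{family} a subsequence of the $\zeta_n$ converges to some $\zeta\in\C^\times$. The coefficients of the correlation functions are polynomials in $\phi$ for the one family and Laurent polynomials in $\zeta$ for the other. Hence the original triple has the same correlation functions as $\mathcal T(\zeta)$. In particular $\mathcal T(\zeta)$ has $\kappa=0$, so it has $J=0$ by Proposition \ref{family}. Then $J$ vanishes in $\oW$, a contradiction.
\qed

\begin{thm}\label{main}
Let $V$ be a VOA of CFT type, and let $e\ne f$ be Ising vectors of $V$ with $\tau_ef=\tau_fe$. Let $W$ be the subalgebra which they generate. Then its simple quotient $\oW$ is given by exactly one row of the following table.
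$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c}
&\oW&\text{central charge}&\dim\oW_1&2^{10}\la e,f\ra\\ \hline
(1)&U_{3A}&58/35&0&13\\
(2)&U_{3C}&16/11&0&4\\
(3)&V_L^+&2&1&22\\
(4)&\mN&17/10&1&85\\
(5)&\mE&12/5&3&\text{any }t\in\C\setminus\{4,85\}
\end{array}
$$
All these possibilities occur. The row and the number $\la e,f\ra$ determine $(\oW,e,f)$ up to isomorphism. Case {\rm(5)} holds if and only if $\kappa\ne0$, and then $W=\oW$.
\end{thm}

\pf
If $\kappa\ne0$, Theorem \ref{generic} and Proposition \ref{family} show that we are in case (5), that $W=\oW$, and that $t$ determines the pair. They also show that every $t\ne4,85$ occurs.

If $\kappa=0$, then $J=0$ in $\oW$ by Proposition \ref{isotropic}. By Propositions \ref{four} and \ref{unique}, $t$ is one of $13$, $4$, $22$, $85$, and it determines $(\oW,e,f)$. The simple VOAs in rows (1)--(4) are generated by triples with $J=0$ and these values of $t$. This is shown in \cite{SY} and \cite{LYY} for the first two, and in Propositions \ref{ex22} and \ref{ex85} for the others.
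\qed

\begin{cor}\label{cor13}
In Theorem \ref{main}, suppose that $\la e,f\ra=13/2^{10}$. Then either $\oW\simeq U_{3A}$ or $W\simeq\mE$, and both occur. In particular $\oW\simeq U_{3A}$ whenever $V_1$ contains no $sl_2$ of level $8$.
\end{cor}

In a VOA of moonshine type, $\la e,f\ra=13/2^{10}$ implies $\tau_ef=\tau_fe$ \cite{S}, and $W=\oW$. So the uniqueness theorem of \cite{SY} is a special case of this corollary.

\begin{rem}\label{nonsimple}
The algebra $W$ need not be simple. Let $\mE^\pm$ be the eigenspaces of $\iota$, and let $\varepsilon^2=0$. Then $\mE^+\oplus\varepsilon\mE^-$ is a VOA of CFT type inside $\mE\otimes\C[\varepsilon]$, and it contains the triple $\mathcal T(1+\varepsilon)$. This triple has $t=85$ and $J=\frac{81}{512}\varepsilon\alpha$, which is a non-zero vector of $\rad W$. Using $\sigma\iota$ and $\mathcal T(i+\varepsilon)$ instead, we obtain an example with $t=4$.
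\end{rem}

\subsection{Embedding into the $E_8$ lattice VOA}

A lattice VOA has a real form with a positive definite invariant form \cite{DL}, which we call its compact form.

\begin{thm}\label{positive}
Let $V_\R=\bigoplus_{n\ge0}(V_\R)_n$ be a real VOA with $(V_\R)_0=\R\vac$ and a positive definite invariant form. Let $e\ne f$ be Ising vectors of $V_\R$ with $\tau_ef=\tau_fe$. Then the complex subalgebra $W$ which they generate is one of the five VOAs of Theorem \ref{main}, and $4<t<85$ in case {\rm(5)}. Conversely, each of these possibilities is realized in the compact form of $V_{E_8}$. In particular the possible values of $\la e,f\ra$ form the interval $[1/2^8,85/2^{10}]$.
\end{thm}

\pf
By positivity, $\rad W=0$ and $\kappa=-(J,J)\le0$. The first assertion follows from Theorem \ref{main} and the formula for $\kappa$ in Proposition \ref{family}.

For the converse, note that $E_8$ contains $L$ and $\sqrt2E_8$ as sublattices. In \cite{LYY}, the pairs generating $U_{3A}$ and $U_{3C}$ consist of an Ising vector in the compact form of $V_{\sqrt2E_8}$ and its image under a torus element of finite order. Such an element preserves the compact form. The vector $e$ of Section 4.1 also lies in the compact form, and the automorphism $\rho$ used there lies in $SU(2)$. For case (5) we use \eqref{inE8} and choose the axis of $\rho$ and $\iota$ in the compact form. Then $e^{-\alpha}$ is the complex conjugate of $e^\alpha$, so $\mathcal T(\zeta)$ lies in the compact form when $|\zeta|=1$. For $\zeta=\exp(i\varphi)$ we have $t=4+81\cos^2\varphi$, which takes every value in $[4,85]$.
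\qed

\begin{rem}
The endpoints $\zeta=i$ and $\zeta=1$ of this family give embeddings $U_{3C}\subset\mE$ and $\mN\subset\mE$. Thus a 3C-pair can be deformed, with its Miyamoto involutions fixed, to a pair with inner product $13/2^{10}$. The deformed pair generates $\mE$ and not the 3A-algebra.
\end{rem}

\end{document}
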